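\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\boldsymbol B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\zp}{\mathbb Z_+}
\newcommand{\hh}{\mathcal H}
\newcommand{\kk}{\mathcal K}
\newcommand{\ee}{\mathcal E}
\newcommand{\rr}{\mathcal R}
\newcommand{\dd}{\mathcal D}
\newcommand{\pp}{\mathcal P}
\newcommand{\Ge}{\geqslant}
\newcommand{\Le}{\leqslant}
\newcommand{\lap}{\partial\bar\partial}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\childn}[2]{\mathsf{Chi}^{\langle#1\rangle}(#2)}
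\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Cauchy dual subnormality up to similarity]
{An affirmative solution to the Cauchy dual\\ subnormality problem up to similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cauchy dual $T'=T(T^*T)^{-1}$ of a $2$-isometry $T$ need not be subnormal. We prove that it is always similar to a subnormal contraction. The same is true for every concave operator $T$, and the similarity can be chosen with condition number at most $3$. Thus Chavan's question on the Cauchy duals of completely hyperexpansive operators has an affirmative answer up to similarity. The normal extension is obtained from the Laplacian of an explicit operator valued subharmonic function. We also prove that every concave operator is similar to a completely hyperexpansive one, describe the Cauchy duals of concave operators and of $2$-isometries up to similarity, and represent each Dirichlet-type space as a space of Cauchy transforms. Finally, we construct a norm-increasing $3$-isometry whose Cauchy dual is not similar to any hyponormal operator.
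\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\hh$ is a complex Hilbert space and $\B(\hh)$ is the algebra of bounded linear operators on it. The restriction of a normal operator to a closed invariant subspace is called {\em subnormal}. A subnormal operator $S$ is {\em hyponormal}, that is, $SS^*\Le S^*S$; the standard reference for both classes is \cite{Co}. Two operators $S_1$ and $S_2$ are {\em similar} if $ZS_1=S_2Z$ for some bounded invertible operator $Z$. We call them {\em $c$-similar} if $Z$ can be chosen so that $\|Z\|\|Z^{-1}\|\Le c$.

For $T\in\B(\hh)$ and an integer $m\Ge1$, put
\begin{align*}
B_m(T)=\sum_{k=0}^m(-1)^k\binom mk T^{*k}T^k .
\end{align*}
The operator $T$ is an {\em $m$-isometry} if $B_m(T)=0$, it is {\em norm-increasing} if $B_1(T)\Le0$, {\em concave} (or {\em $2$-hyperexpansive}) if $B_2(T)\Le0$, and {\em completely hyperexpansive} if $B_m(T)\Le0$ for all $m\Ge1$. Every $2$-isometry is completely hyperexpansive, every completely hyperexpansive operator is concave, and every concave operator is norm-increasing (see \cite{R88,At}).

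Shimorin \cite{Sh01} associated with a left-invertible operator $T$ its {\em Cauchy dual}
\begin{align*}
T'=T(T^*T)^{-1}.
\end{align*}
It follows from the definition that
\begin{gather}
(T')'=T,\qquad T'^*T=I,\qquad T'^*T'=(T^*T)^{-1},\qquad \ker T'^*=\ker T^*, \label{cd1}\\
TT'^*\text{ is the orthogonal projection onto }(\ker T^*)^\perp. \label{cd2}
\end{gather}
The guiding example is the Dirichlet shift, a $2$-isometry whose Cauchy dual is the Bergman shift. Athavale proved that the Cauchy dual of every completely hyperexpansive unilateral weighted shift is a subnormal contraction \cite[Proposition~6]{At}. For an arbitrary concave $T$, the operator $T'$ is a hyponormal contraction \cite{Sh02,Ch07}, and so are its powers \cite{Ch13}. Chavan asked whether Athavale's theorem holds for all completely hyperexpansive operators \cite[Question~2.11]{Ch07}. For $2$-isometries this question is known as the Cauchy dual subnormality problem.

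Anand, Chavan, Jab{\l}o\'nski and Stochel \cite{ACJS} showed that the answer is negative, although it is affirmative for $2$-isometries satisfying the kernel condition and for quasi-Brownian isometries. Later work produced cyclic counterexamples \cite{ACJS2}, conditions for subnormality within a special class of concave operators \cite{BS}, and results on Dirichlet-type spaces with finitely supported measures \cite{CGR,KS}. The counterexamples are found by testing moment conditions, and such tests are sensitive to small changes of the norm. They do not tell us whether $T'$ can differ from all subnormal operators in a way that survives an equivalent renorming. This is the question studied here.

\begin{problem}
Is the Cauchy dual of a $2$-isometry, or of a completely hyperexpansive operator, similar to a subnormal contraction?
\end{problem}

We show that the answer is affirmative, with an absolute constant, and that only the inequality $B_2(T)\Le0$ is needed. Namely (see Theorem~\ref{main}),
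\begin{align}\label{result}
\begin{minipage}{0.82\textwidth}
{\em if $T$ is concave, then $T'$ is $3$-similar to a subnormal contraction and $T$ is $3$-similar to a completely hyperexpansive operator.}
\end{minipage}
\end{align}
Nothing is assumed about $\dim\ker T^*$ or about the rank of $T^*T-I$. By the counterexamples of \cite{ACJS}, the constant cannot be taken arbitrarily close to $1$ (see Remark~\ref{const}). The assertion about $T'$ fails, with any constant, for norm-increasing $3$-isometries (see Example~\ref{three}).

The proof has two parts. First, we attach to $T$ a superharmonic function $W$ on the unit disc whose values are positive operators on $\ker T^*$. Up to the factor $3$, and apart from a unitary summand, $T$ and $T'$ are the shifts associated with the Dirichlet integrals with weights $W$ and $(\log|z|^2)^2W^{-1}$, respectively. Second, we observe that the latter weight is subharmonic off the origin. Green's formula then turns its Dirichlet integral into an $L^2$-norm, and this gives subnormality.

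The first part has several predecessors. Dirichlet-type models with harmonic weights are due to Richter \cite{R91} and, in the operator valued case, to Olofsson \cite{Ol}; scalar superharmonic weights were treated by Aleman \cite{Al}. The closest earlier result is that of Luo \cite[Lemma~2.2]{Luo}. Using Schur's test, he identified the Cauchy dual of each of Aleman's spaces, up to equivalence of norms, with a space defined by a reciprocal weight of the above kind. Theorem~\ref{model} extends this identification to all analytic concave operators by a different method, based on unitary dilations. Subnormality is not considered in \cite{Luo}, and as far as we know the first assertion of \eqref{result} is new even for cyclic $2$-isometries.

We record three known results that will be used below. Recall that $T\in\B(\hh)$ is {\em analytic} if $\bigcap_{n\Ge1}T^n(\hh)=\{0\}$.

\begin{theorem}[{\cite[Lemma~1 and Theorem~1]{R88}, \cite[Theorem~3.6]{Sh01}}]\label{wold}
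A concave operator is norm-increasing, and it is the orthogonal sum of a unitary operator and an analytic concave operator. If $T\in\B(\hh)$ is analytic and concave, then $\hh=\bigvee_{n\Ge0}T^n(\ker T^*)$.
\end{theorem}

\begin{theorem}[Sz.-Nagy, {\cite[Theorem~1.1]{Pa}}]\label{nagy}
For every contraction $C\in\B(\hh)$ there is a unitary operator $V$ on a Hilbert space containing $\hh$ such that $C^n=PV^n|_{\hh}$ for all $n\Ge0$, where $P$ is the orthogonal projection onto $\hh$.
\end{theorem}

\begin{theorem}[Stinespring, {\cite[Theorems~3.11 and~4.1]{Pa}}]\label{stine}
Let $K$ be a compact Hausdorff space and $\varPsi\colon C(K)\to\B(\hh)$ a positive linear map. Then there are a unital $*$-representation $\pi$ of $C(K)$ on a Hilbert space $\kk$ and a bounded operator $Y\colon\hh\to\kk$ such that $\varPsi(\varphi)=Y^*\pi(\varphi)Y$ for all $\varphi\in C(K)$.
\end{theorem}

Here is the plan of the paper. In Section~\ref{S2} we associate two shifts with an operator valued superharmonic weight, and show that one is completely hyperexpansive (see Proposition~\ref{che}) and the other is subnormal (see Theorem~\ref{subn}). Section~\ref{S3} contains two integral inequalities valid for all contractions (see Proposition~\ref{contr}). They are used in Section~\ref{S4} to compare an analytic concave operator and its Cauchy dual with these shifts (see Theorem~\ref{model}). In Section~\ref{S5} we solve the Problem (see Theorem~\ref{main}) and determine which operators are similar to Cauchy duals of concave operators or of $2$-isometries (see Theorem~\ref{class}). In Section~\ref{S6} we compute the measure that governs the normal extension in the case of Dirichlet-type spaces (see Theorem~\ref{dir}). Section~\ref{S7} is devoted to the counterexample among $3$-isometries.

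We close the introduction with notation. We write $\zp$ for the set of nonnegative integers, $\D$ for the open unit disc and $\T$ for the unit circle. The area measure $A$ on $\C$ and the arc length measure $\sigma$ on $\T$ are normalized so that $A(\D)=\sigma(\T)=1$. The symbols $\partial$ and $\bar\partial$ denote the Wirtinger derivatives; in particular, $\partial f$ is the derivative of a holomorphic function $f$. Set
\begin{align*}
g(z)=\log\frac1{|z|^2},\quad z\in\C\setminus\{0\}.
\end{align*}
Let $\ee$ be a Hilbert space. Then $\ee[z]$ is the space of polynomials with coefficients in $\ee$, and $H^2(\ee)$ is the $\ee$-valued Hardy space. The $n$th Taylor coefficient of $f$ is denoted by $f_n$. Integration in polar coordinates gives the Littlewood--Paley identity
\begin{align}\label{LP}
\inp fh_{H^2}=\inp{f(0)}{h(0)}+\int_\D\inp{\partial f}{\partial h}\,g\,dA,\quad f,h\in H^2(\ee).
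\end{align}
If $\ee$ is a closed subspace of $\hh$ and $R\in\B(\hh)$, we put
\begin{align*}
p[R]=\sum_{n\Ge0}R^np_n\in\hh,\quad p\in\ee[z].
\end{align*}
In orthogonal sums, any of the summands is allowed to be absent.

\section{\label{S2}Two shifts associated with a superharmonic weight}

In this section we construct the operators that will serve as models. The main point is that the second of them is subnormal (see Theorem~\ref{subn}).

Let $\ee$ be a Hilbert space. By a {\em superharmonic weight} we mean a function $U\colon\D\to\B(\ee)$, of class $C^2$ in the operator norm, such that $U\Ge0$ and $\lap U\Le0$ on $\D$. If $\lap U=0$, we call $U$ a {\em harmonic weight}. The mean value inequality gives
\begin{align}\label{mean}
\int_\D\inp{Ue}e\,dA\Le\inp{U(0)e}e,\quad e\in\ee .
\end{align}
Hence, for each bounded continuous $\psi\colon\D\to\C$, the weak integral $\int_\D\psi U\,dA$ defines a bounded operator on $\ee$. We set
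\begin{align}\label{WO}
W_U=gI+U,\qquad \varOmega_U=g^2W_U^{-1}\qquad\text{on }\D\setminus\{0\}.
\end{align}
These functions are norm continuous, their values are positive and invertible, and
\begin{align}\label{Og}
0\Le\varOmega_U\Le gI .
\end{align}
For $f\in H^2(\ee)$ and $q\in\ee[z]$, put (cf.\ \eqref{LP})
\begin{align*}
\|f\|_{\dd_U}^2&=\|f\|_{H^2}^2+\int_\D\inp{U\partial f}{\partial f}\,dA
=\|f(0)\|^2+\int_\D\inp{W_U\partial f}{\partial f}\,dA,\\
\|q\|_{\pp_U}^2&=\|q(0)\|^2+\int_\D\inp{\varOmega_U\partial q}{\partial q}\,dA .
\end{align*}
By Fatou's lemma, the functions $f$ with $\|f\|_{\dd_U}<\infty$ form a Hilbert space. It contains $\ee[z]$ by \eqref{mean}, and we denote by $\dd_U$ the closure of $\ee[z]$ in it. We denote by $\pp_U$ the completion of $\ee[z]$ in the norm $\|\cdot\|_{\pp_U}$, which is finite by \eqref{Og}. Since $g\inp{\partial p}{\partial q}=\inp{W_U^{1/2}\partial p}{\varOmega_U^{1/2}\partial q}$, the identity \eqref{LP} and the Cauchy--Schwarz inequality yield
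\begin{align}\label{pair}
|\inp pq_{H^2}|\Le\|p\|_{\dd_U}\|q\|_{\pp_U},\quad p,q\in\ee[z].
\end{align}

Both shifts will be analysed by means of the following form of Theorem~\ref{stine}.

\begin{lemma}\label{pos}
Let $\varPsi\colon\C[z,\bar z]\to\B(\ee)$ be a linear map such that $\varPsi(\varphi)\Ge0$ whenever $\varphi\Ge0$ on $\overline\D$. Then there are a normal contraction $N$ on a Hilbert space $\kk$ and a linear map $G\colon\ee[z]\to\kk$ such that
\begin{align*}
G(zp)=NGp\quad\text{and}\quad\|Gp\|^2=\sum_{j,k\Ge0}\inp{\varPsi(z^j\bar z^k)p_j}{p_k},\qquad p\in\ee[z].
\end{align*}
\end{lemma}

\begin{proof}
If $\varphi$ is real valued and $|\varphi|\Le1$ on $\overline\D$, then $-\varPsi(1)\Le\varPsi(\varphi)\Le\varPsi(1)$. So $\varPsi$ extends continuously to $C(\overline\D)$. The extension is positive, because each nonnegative continuous function on $\overline\D$ is a uniform limit of functions $|\psi|^2$ with $\psi\in\C[z,\bar z]$. Take $\pi$ and $Y$ from Theorem~\ref{stine}, and put $N=\pi(z)$ and $Gp=\sum_jN^jYp_j$.
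\end{proof}

The next result is known for scalar weights \cite{R91,Al} and for harmonic operator weights \cite{Ol}. We give a proof in the generality needed here.

\begin{proposition}\label{che}
Let $U$ be a superharmonic weight. Then multiplication by $z$ defines a bounded operator $M_U$ on $\dd_U$. This operator is analytic and completely hyperexpansive, and $\ker M_U^*$ is the space $\ee$ of constant functions. If $U$ is harmonic, then $M_U$ is a $2$-isometry.
\end{proposition}

\begin{proof}
Define
\begin{align*}
\varPsi(\varphi)=\int_\D\lap\big((|z|^2-1)\varphi\big)\,U\,dA,\quad\varphi\in\C[z,\bar z].
\end{align*}
Fix $e\in\ee$ and put $u=\inp{Ue}e$. For $0<r<1$, Green's formula gives
\begin{align}\label{green}
\int_{r\D}u\,\lap\big((|z|^2-r^2)\varphi\big)\,dA
=\int_{r\D}(|z|^2-r^2)\varphi\,\lap u\,dA+r^2\int_\T(u\varphi)(r\zeta)\,d\sigma(\zeta).
\end{align}
By \eqref{mean} and dominated convergence, the left-hand side tends to $\inp{\varPsi(\varphi)e}e$ as $r\to1$. If $\varphi\Ge0$ on $\overline\D$, then both terms on the right are nonnegative. Thus Lemma~\ref{pos} applies to $\varPsi$; let $N$ and $G$ be as there. Since
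\begin{align*}
\int_\D\inp{U\partial p}{\partial p}\,dA=\sum_{j,k\Ge0}\int_\D\lap(z^j\bar z^k)\inp{Up_j}{p_k}\,dA
\end{align*}
and $\|zp\|_{H^2}=\|p\|_{H^2}$, we obtain
\begin{align}\label{defect}
\|zp\|_{\dd_U}^2-\|p\|_{\dd_U}^2=\|Gp\|^2,\quad p\in\ee[z].
\end{align}

Write $p=p_0+zh$ with $h\in\ee[z]$. Constants are orthogonal to $z\ee[z]$, so \eqref{defect} implies that $\|p\|_{\dd_U}^2\Ge\|p_0\|^2+\|Gh\|^2$. Therefore
\begin{align*}
\|Gp\|\Le\|Gp_0\|+\|NGh\|\Le\big(\|\varPsi(1)\|^{1/2}+1\big)\|p\|_{\dd_U}.
\end{align*}
By \eqref{defect}, multiplication by $z$ on $\ee[z]$ extends to a bounded operator $M_U$ on $\dd_U$. Norm convergence in $\dd_U$ implies pointwise convergence, so $M_Uf=zf$ for all $f\in\dd_U$. In particular, $M_U$ is analytic. The orthogonal sum of $\ee$ and $z\ee[z]$ is dense in $\dd_U$, whence $\ker M_U^*=\ee$. Applying \eqref{defect} to the polynomials $z^kp$, we get for every $m\Ge1$,
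\begin{align*}
\inp{B_m(M_U)p}p&=-\sum_{k=0}^{m-1}(-1)^k\binom{m-1}k\|N^kGp\|^2\\
&=-\inp{(I-N^*N)^{m-1}Gp}{Gp}\Le0 .
\end{align*}

Finally, let $U$ be harmonic. Then the first term on the right of \eqref{green} vanishes, and the modulus of the second is at most $u(0)\max_{|z|=r}|\varphi(z)|$. Hence $\varPsi(\varphi)=0$ whenever $\varphi=0$ on $\T$. Taking $\varphi=(1-|z|^2)z^j\bar z^k$, we see that $\|NGp\|=\|Gp\|$ for all $p\in\ee[z]$, which means that $B_2(M_U)=0$.
\end{proof}

We turn to $\pp_U$. The proof of the following lemma combines two classical devices: the variational formula behind the joint convexity of $(t,W)\mapsto t^2W^{-1}$ (cf.\ \cite{LR}), and the passage from a subharmonic function with a logarithmic pole to a representing measure (cf.\ \cite{Ga}).

\begin{lemma}\label{riesz}
Let $U$ be a superharmonic weight and let $e\in\ee$. Then there is a finite positive Borel measure $\nu_e$ on $\overline\D$ such that $\nu_e(\{0\})=0$ and
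\begin{align}\label{nu}
\int_{\overline\D}\varphi\,d\nu_e=\varphi(0)\|e\|^2+\int_\D\inp{\varOmega_Ue}e\,\lap\varphi\,dA,\quad\varphi\in C^\infty(\C).
\end{align}
\end{lemma}

\begin{proof}
Put $\omega=\inp{\varOmega_Ue}e$ on $\D\setminus\{0\}$ and $\omega=0$ on $\C\setminus\D$. Expanding the square $\|W_U^{1/2}a-gW_U^{-1/2}e\|^2$, we find that
\begin{align*}
\omega(z)=\max_{a\in\ee}\big(2g(z)\re\inp ea-\inp{W_U(z)a}a\big),\quad z\in\D\setminus\{0\}.
\end{align*}
For each fixed $a$, the function being maximized is subharmonic on $\D\setminus\{0\}$, because $g$ is harmonic there and $\lap U\Le0$. Since $\omega$ is continuous, it is subharmonic on $\D\setminus\{0\}$. By \eqref{Og}, $\omega$ is continuous at the points of $\T$. It satisfies the sub-mean inequality at these points, as it is nonnegative and vanishes on $\T$. Thus $\omega$ is subharmonic on $\C\setminus\{0\}$, and so is
\begin{align*}
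\theta=\omega-\|e\|^2g .
\end{align*}
On $\D\setminus\{0\}$ we have $\varOmega_U-gI=-U(I+g^{-1}U)^{-1}$, which tends in norm to $-U(0)$ as $z\to0$. Hence $\theta$ extends continuously to $\C$. By the removable singularity theorem \cite[Theorem~3.6.1]{Ra}, the extension is subharmonic on $\C$. Consequently (see \cite[Section~3.7]{Ra}), there is a positive Radon measure $\nu_e$ on $\C$ such that
\begin{align*}
\int_\C\varphi\,d\nu_e=\int_\C\theta\,\lap\varphi\,dA,\quad\varphi\in C_c^\infty(\C).
\end{align*}
This measure is supported in $\overline\D$, because $\theta$ is harmonic off $\overline\D$. The identity $-\int_\C g\,\lap\varphi\,dA=\varphi(0)$ now gives \eqref{nu} for $\varphi\in C_c^\infty(\C)$. The general case follows on multiplying $\varphi$ by a cutoff function equal to $1$ near $\overline\D$.

Lastly, choose $\varphi\in C_c^\infty(\C)$ with $\varphi\Ge0$ and $\varphi(0)=1$. Since $\int_\C\lap\varphi\,dA=0$,
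\begin{align*}
\nu_e(\{0\})\Le\int_\C\varphi(z/\varepsilon)\,d\nu_e(z)=\int_\C\big(\theta(\varepsilon z)-\theta(0)\big)\lap\varphi(z)\,dA(z),\quad\varepsilon>0,
\end{align*}
and the right-hand side tends to $0$ with $\varepsilon$.
\end{proof}

\begin{theorem}\label{subn}
Let $U$ be a superharmonic weight. Then multiplication by $z$ on $\ee[z]$ extends to a subnormal contraction $S_U$ on $\pp_U$.
\end{theorem}

\begin{proof}
Define
\begin{align*}
\varPsi(\varphi)=\varphi(0)I+\int_\D(\lap\varphi)\,\varOmega_U\,dA,\quad\varphi\in\C[z,\bar z].
\end{align*}
The integral converges by \eqref{Og}. By Lemma~\ref{riesz}, $\inp{\varPsi(\varphi)e}e=\int\varphi\,d\nu_e$ for every $e\in\ee$, so Lemma~\ref{pos} applies to $\varPsi$. With $N$ and $G$ as there,
\begin{align*}
\|Gq\|^2=\|q_0\|^2+\sum_{j,k\Ge1}\int_\D jk\,z^{j-1}\bar z^{k-1}\inp{\varOmega_Uq_j}{q_k}\,dA=\|q\|_{\pp_U}^2,\quad q\in\ee[z].
\end{align*}
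Thus $G$ extends to an isometry of $\pp_U$ onto a closed invariant subspace of $N$, and it carries multiplication by $z$ to the restriction of $N$ to that subspace.
\end{proof}

\section{\label{S3}Two integral inequalities for contractions}

The estimates of this section are the source of the constant $3$ in \eqref{result}. We first prove them for unimodular scalars and then pass to contractions by dilation (see Proposition~\ref{contr}). The identity \eqref{sc1} below is the polynomial case of the local Douglas formula of Richter and Sundberg \cite{RS}; its short proof is included.

\begin{lemma}\label{scalar}
If $f\in\C[z]$ and $\zeta\in\T$, then
\begin{gather}
\int_\D\bigg|\frac{f(z)+(z-\zeta)\partial f(z)}{1-\bar z\zeta}\bigg|^2(1-|z|^2)\,dA(z)=\|f\|_{H^2}^2,\label{sc1}\\
\int_\D\bigg|z\,\partial f(z)+\frac{f(z)}{1-z\bar\zeta}\bigg|^2\frac{g(z)^2}{1-|z|^2}\,dA(z)\Le9\|f\|_{H^2}^2.\label{sc2}
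\end{gather}
\end{lemma}

\begin{proof}
Replacing $f(z)$ by $f(\zeta z)$, we may assume that $\zeta=1$. The Fourier expansion of the Poisson kernel gives
\begin{align*}
\int_\D\partial(z^j)\,\overline{\partial(z^k)}\,\frac{1-|z|^2}{|1-z|^2}\,dA(z)=\min\{j,k\},\quad j,k\in\zp .
\end{align*}
It follows that the functions $\partial(z^{j+1}-z^j)$, $j\in\zp$, are orthonormal with respect to the measure appearing in this integral. This proves \eqref{sc1}, because $f+(z-1)\partial f=\sum_jf_j\,\partial(z^{j+1}-z^j)$.

Put $s_n=f_0+\dots+f_n$. The left-hand side of \eqref{sc2} equals $\sum_{n\Ge0}\gamma_n|nf_n+s_n|^2$, where
\begin{align*}
\gamma_n=\int_0^1\frac{t^n(\log t)^2}{1-t}\,dt=\sum_{j>n}\frac2{j^3}.
\end{align*}
Let $c_n=\int_n^{n+1}t^2\,dt=n^2+n+\frac13$. For $j\Ge1$,
\begin{align*}
\frac1{c_{j-1}}-\frac1{c_j}=\frac{2j}{j^4-\frac13j^2+\frac19}\Ge\frac2{j^3},
\end{align*}
and summation over $j>n$ gives $\gamma_n\Le1/c_n$. Let $\phi$ be the function on $[0,\infty)$ equal to $f_n$ on $[n,n+1)$, and let $\varPhi(t)=\int_0^t\phi(x)\,dx$. Then
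\begin{align*}
nf_n+s_n=(n+1)\varPhi(n+1)-n\varPhi(n)=\int_n^{n+1}t\Big(\phi(t)+\frac{\varPhi(t)}t\Big)dt .
\end{align*}
By the Cauchy--Schwarz inequality,
\begin{align*}
\sum_{n\Ge0}\gamma_n|nf_n+s_n|^2\Le\int_0^\infty\Big|\phi(t)+\frac{\varPhi(t)}t\Big|^2dt .
\end{align*}
Hardy's inequality $\|\varPhi(t)/t\|_{L^2}\Le2\|\phi\|_{L^2}$ bounds the last integral by $9\|\phi\|_{L^2}^2=9\|f\|_{H^2}^2$.
\end{proof}

\begin{proposition}\label{contr}
Let $C$ be a contraction on a Hilbert space $\rr$ and let $F\in H^2(\rr)$. Then
\begin{gather}
\int_\D\big\|(I-\bar zC)^{-1}\big(F(z)+(zI-C)\partial F(z)\big)\big\|^2(1-|z|^2)\,dA(z)\Le\|F\|_{H^2}^2,\label{op1}\\
\int_\D\big\|z\,\partial F(z)+(I-zC^*)^{-1}F(z)\big\|^2\frac{g(z)^2}{1-|z|^2}\,dA(z)\Le9\|F\|_{H^2}^2.\label{op2}
\end{gather}
\end{proposition}

\begin{proof}
By Fatou's lemma, applied to the Taylor polynomials of $F$, it suffices to consider $F\in\rr[z]$. Let $V$ be a unitary dilation of $C$ as in Theorem~\ref{nagy}, and let $P$ be the orthogonal projection onto $\rr$. If $\psi$ is holomorphic in a neighbourhood of $\overline\D$, then $\psi(C)=P\psi(V)|_\rr$ and $\psi(C^*)=P\psi(V^*)|_\rr$. For fixed $z\in\D$, the vector inside the norm in \eqref{op1} has the form $\psi_1(C)F(z)+\psi_2(C)\partial F(z)$ with such functions $\psi_1$ and $\psi_2$. The same is true in \eqref{op2}, with $C^*$ in place of $C$. Hence neither integrand decreases when $C$ is replaced by $V$.

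The coefficients of $F$ lie in a separable reducing subspace for $V$. By the spectral theorem, we may identify this subspace with $L^2(\tau)$, where $\tau$ is a finite measure, in such a way that $V$ acts as multiplication by a unimodular function $x\mapsto\zeta(x)$. Apply Lemma~\ref{scalar} to $\zeta(x)$ and the polynomial $\sum_nF_n(x)z^n$, integrate with respect to $\tau$, and use Tonelli's theorem.
\end{proof}

\section{\label{S4}A model for concave operators and their Cauchy duals}

Here we show that a single superharmonic weight describes both an analytic concave operator and its Cauchy dual (see Theorem~\ref{model}).

Throughout this section, $T\in\B(\hh)$ is analytic and concave. We put
\begin{align*}
\ee=\ker T^*,\qquad\triangle=T^*T-I,\qquad\rr=\overline{\triangle^{1/2}(\hh)},\qquad X=\triangle^{1/2}|_\ee\colon\ee\to\rr .
\end{align*}
Note that $\triangle\Ge0$ by Theorem~\ref{wold}. Concavity says that $T^*\triangle T\Le\triangle$, so there is a unique contraction $C\in\B(\rr)$ such that
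\begin{align}\label{defC}
C\triangle^{1/2}=\triangle^{1/2}T .
\end{align}
If $T$ is a $2$-isometry, then $C$ is an isometry. Concavity also gives $T^{*n}T^n\Le I+n\triangle$ for $n\in\zp$, so the spectral radius of $T$ is at most $1$. For $z\in\D$, we define
\begin{align}\label{UT}
\varGamma(z)=\triangle^{1/2}(I-\bar zT)^{-1}|_\ee=(I-\bar zC)^{-1}X,\qquad
U_T(z)=(1-|z|^2)\varGamma(z)^*\varGamma(z).
\end{align}

\begin{lemma}\label{super}
$U_T$ is a superharmonic weight. It is harmonic if $T$ is a $2$-isometry.
\end{lemma}

\begin{proof}
Clearly $U_T$ is smooth and $U_T\Ge0$. Fix $e\in\ee$ and put $y(z)=\varGamma(z)e$. Since $Xe=(I-\bar zC)y(z)$, we have
\begin{align*}
\re\inp{(I+\bar zC)y(z)}{Xe}=\|y(z)\|^2-|z|^2\|Cy(z)\|^2 .
\end{align*}
Therefore
\begin{align*}
\inp{U_T(z)e}e=\re\inp{(I+\bar zC)y(z)}{Xe}-\|\bar z(I-C^*C)^{1/2}y(z)\|^2 .
\end{align*}
The function $y$ is antiholomorphic. Hence the first term on the right is harmonic, while the squared norm is subharmonic. The latter vanishes if $C$ is an isometry.
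\end{proof}

The next lemma expresses the basic duality between $T$ and $T'$ (cf.\ \cite{Sh01}).

\begin{lemma}\label{dual}
The spaces $\{p[T]\colon p\in\ee[z]\}$ and $\{q[T']\colon q\in\ee[z]\}$ are dense in $\hh$, and
\begin{align}\label{biorth}
\inp{p[T]}{q[T']}=\inp pq_{H^2},\quad p,q\in\ee[z].
\end{align}
\end{lemma}

\begin{proof}
The first space is dense by Theorem~\ref{wold}. Put $L=T'^*$. If $x$ is orthogonal to the second space, then $L^nx\perp\ee$ for all $n\in\zp$. By \eqref{cd2}, $L^nx=TL^{n+1}x$, so $x=T^nL^nx$ for all $n\in\zp$. As $T$ is analytic, $x=0$. Finally, $LT=I$, $L(\ee)=\{0\}$ and $T(\hh)\perp\ee$. Thus for $e,a\in\ee$, the number $\inp{T^je}{T'^ka}=\inp{L^kT^je}a$ equals $\inp ea$ if $j=k$ and $0$ otherwise.
\end{proof}

For $p\in\ee[z]$, define $F^p\in\rr[z]$ by
\begin{align*}
F^p(z)=\sum_{k\Ge0}z^k\sum_{n>k}C^{n-k-1}Xp_n .
\end{align*}
The telescoping argument that gives part (i) below goes back to Richter \cite{R88}.

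\begin{lemma}\label{repr}
If $p,q\in\ee[z]$, then the following assertions hold{\em :}
\begin{enumerate}
\item[(i)] $\|p[T]\|^2=\|p\|_{H^2}^2+\|F^p\|_{H^2}^2$,
\item[(ii)] $X\partial p(z)=F^p(z)+(zI-C)\partial F^p(z)$ for all $z\in\D$,
\item[(iii)] there are $u\in H^2(\ee)$ and $v\in H^2(\rr)$ such that $\|q[T']\|^2=\|u\|_{H^2}^2+\|v\|_{H^2}^2$ and
\begin{align}\label{quv}
q(z)=u(z)+zX^*(I-zC^*)^{-1}v(z),\quad z\in\D .
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x_k=\sum_{n\Ge k}T^{n-k}p_n$ for $k\in\zp$. Then $x_0=p[T]$, $x_k=p_k+Tx_{k+1}$, and $x_k=0$ for large $k$. By \eqref{defC}, $F^p_k=\triangle^{1/2}x_{k+1}$.

(i) Since $p_k\perp T(\hh)$,
\begin{align*}
\|x_k\|^2=\|p_k\|^2+\|Tx_{k+1}\|^2=\|p_k\|^2+\|F^p_k\|^2+\|x_{k+1}\|^2 .
\end{align*}
It remains to sum over $k$.

(ii) For $k\Ge1$, the $k$th coefficient of $(zI-C)F^p(z)$ is
\begin{align*}
F^p_{k-1}-CF^p_k=\triangle^{1/2}(x_k-Tx_{k+1})=Xp_k .
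\end{align*}
Thus $(zI-C)F^p(z)-Xp(z)$ is constant, and differentiation gives (ii).

(iii) By (i) and Lemma~\ref{dual}, the map $p[T]\mapsto(p,F^p)$ extends to a linear isometry $J\colon\hh\to H^2(\ee)\oplus H^2(\rr)$. Let $(u,v)=J(q[T'])$. Then the norm identity holds. For $e\in\ee$ and $n\in\zp$, we have
\begin{align*}
\inp{q_n}e\overset{\eqref{biorth}}=\inp{q[T']}{T^ne}=\inp{(u,v)}{JT^ne}=\inp{u_n}e+\sum_{k<n}\inp{v_k}{C^{n-k-1}Xe}.
\end{align*}
Hence $q_n=u_n+\sum_{k<n}X^*C^{*(n-k-1)}v_k$, which is \eqref{quv} written in terms of Taylor coefficients.
\end{proof}

We can now compare $T$ and $T'$ with the shifts of Section~\ref{S2}.

\begin{theorem}\label{model}
Let $T$ be an analytic concave operator, $\ee=\ker T^*$ and $U=U_T$. Then for all $p,q\in\ee[z]$,
\begin{gather}
\|p\|_{\dd_U}\Le\|p[T]\|\Le3\|p\|_{\dd_U},\label{est1}\\
\|q[T']\|\Le\|q\|_{\pp_U}\Le3\|q[T']\|.\label{est2}
\end{gather}
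\end{theorem}

\begin{proof}
We prove two of the four inequalities directly and obtain the others by duality.

{\sc Step} 1. $\|p\|_{\dd_U}\Le\|p[T]\|$.

By \eqref{UT}, Lemma~\ref{repr}(ii) and \eqref{op1},
\begin{align*}
\int_\D\inp{U\partial p}{\partial p}\,dA=\int_\D\|(I-\bar zC)^{-1}X\partial p(z)\|^2(1-|z|^2)\,dA(z)\Le\|F^p\|_{H^2}^2 .
\end{align*}
Now add $\|p\|_{H^2}^2$ and use Lemma~\ref{repr}(i).

{\sc Step} 2. $\|q\|_{\pp_U}\Le3\|q[T']\|$.

Take $u$ and $v$ from Lemma~\ref{repr}(iii). The derivative of $z(I-zC^*)^{-1}$ is $(I-zC^*)^{-2}$, and $\varGamma(z)^*=X^*(I-zC^*)^{-1}$. Hence \eqref{quv} gives $q(0)=u(0)$ and
\begin{align*}
\partial q=\partial u+\varGamma^*w,\quad\text{where }w(z)=z\,\partial v(z)+(I-zC^*)^{-1}v(z).
\end{align*}
Fix $z\in\D\setminus\{0\}$ and suppress it in the notation. For every $e\in\ee$, we have $\inp{W_Ue}e=g\|e\|^2+(1-|z|^2)\|\varGamma e\|^2$, and so
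\begin{align*}
|\inp{\partial q}e|^2\Le\big(\|\partial u\|\|e\|+\|w\|\|\varGamma e\|\big)^2
\Le\Big(\frac{\|\partial u\|^2}g+\frac{\|w\|^2}{1-|z|^2}\Big)\inp{W_Ue}e .
\end{align*}
The choice $e=W_U^{-1}\partial q$ leads to
\begin{align*}
\inp{\varOmega_U\partial q}{\partial q}=g^2\inp{W_U^{-1}\partial q}{\partial q}\Le g\|\partial u\|^2+\frac{g^2}{1-|z|^2}\|w\|^2 .
\end{align*}
Integrating and using \eqref{LP} and \eqref{op2}, we conclude that
\begin{align*}
\|q\|_{\pp_U}^2\Le\|u\|_{H^2}^2+9\|v\|_{H^2}^2\Le9\|q[T']\|^2 .
\end{align*}

{\sc Step} 3. By \eqref{biorth} and \eqref{pair},
\begin{align*}
|\inp{p[T]}{q[T']}|\Le\|p\|_{\dd_U}\|q\|_{\pp_U},\quad p,q\in\ee[z].
\end{align*}
By Step 1, the right-hand side is at most $\|p[T]\|\|q\|_{\pp_U}$. The vectors $p[T]$ are dense in $\hh$, so $\|q[T']\|\Le\|q\|_{\pp_U}$. By Step 2, the right-hand side is also at most $3\|p\|_{\dd_U}\|q[T']\|$. The vectors $q[T']$ are dense as well, so $\|p[T]\|\Le3\|p\|_{\dd_U}$.
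\end{proof}

\section{\label{S5}The Cauchy dual subnormality problem via similarity}

This section contains the solution of the Problem, some of its consequences, and a converse which shows that the class of models $S_U$ is no larger than necessary (see Theorem~\ref{class}).

\begin{theorem}\label{main}
Let $T\in\B(\hh)$ be a concave operator. Then
\begin{enumerate}
\item[(i)] $T'$ is $3$-similar to a subnormal contraction,
\item[(ii)] $T$ is $3$-similar to a completely hyperexpansive operator.
\end{enumerate}
More precisely, if $T=V\oplus T_0$ with $V$ unitary and $T_0$ analytic, and if $U=U_{T_0}$, then $T'$ is $3$-similar to $V\oplus S_U$ and $T$ is $3$-similar to $V\oplus M_U$.
\end{theorem}

\begin{proof}
The decomposition $T=V\oplus T_0$ exists by Theorem~\ref{wold}, and then $T'=V\oplus T_0'$. By Lemma~\ref{super}, $U$ is a superharmonic weight. Let $\hh_0$ be the space on which $T_0$ acts. By \eqref{est2} and Lemma~\ref{dual}, the map $q[T_0']\mapsto q$ extends to an invertible operator $Z_0\colon\hh_0\to\pp_U$ such that
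\begin{align*}
\|x\|\Le\|Z_0x\|\Le3\|x\|,\quad x\in\hh_0 .
\end{align*}
Since $T_0'(q[T_0'])=(zq)[T_0']$, we have $Z_0T_0'=S_UZ_0$. The operator $I\oplus Z_0$ satisfies the same bounds and intertwines $T'$ with $V\oplus S_U$. The latter is a subnormal contraction by Theorem~\ref{subn}.

In the same way, \eqref{est1} shows that $p\mapsto p[T_0]$ extends to an invertible operator from $\dd_U$ onto $\hh_0$, with lower bound $1$ and upper bound $3$, which intertwines $M_U$ with $T_0$. By Proposition~\ref{che}, $V\oplus M_U$ is completely hyperexpansive.
\end{proof}

As noted in \cite{ACJS}, the original problem asks whether $\{T'^{*n}T'^n\}_{n=0}^\infty$ is an operator Hausdorff moment sequence. It always is, up to a fixed factor.

\begin{corollary}
Let $T\in\B(\hh)$ be a concave operator. Then
\begin{enumerate}
\item[(i)] there is a positive $\B(\hh)$-valued Borel measure $Q$ on $[0,1]$ such that
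\begin{align*}
T'^{*n}T'^n\Le\int_{[0,1]}t^n\,Q(dt)\Le9\,T'^{*n}T'^n,\quad n\in\zp,
\end{align*}
\item[(ii)] if $\{\phi_i\}$ and $\{\psi_j\}$ are finite families in $\C[z]$ with $\sum_i|\phi_i|^2\Le\sum_j|\psi_j|^2$ on $\D$, then
\begin{align*}
\sum_i\phi_i(T')^*\phi_i(T')\Le9\sum_j\psi_j(T')^*\psi_j(T').
\end{align*}
\end{enumerate}
\end{corollary}

\begin{proof}
The proofs of Theorems~\ref{subn} and~\ref{main} provide a normal contraction $N$ on a Hilbert space $\kk$ and an operator $Z\colon\hh\to\kk$ such that $ZT'=NZ$ and $I\Le Z^*Z\Le9I$. For (i), take $Q(\cdot)=Z^*E(\cdot)Z$, where $E$ is the spectral measure of $N^*N$. For (ii), note that for every $x\in\hh$,
\begin{align*}
\sum_i\|\phi_i(T')x\|^2\Le\sum_i\|\phi_i(N)Zx\|^2\Le\sum_j\|\psi_j(N)Zx\|^2\Le9\sum_j\|\psi_j(T')x\|^2,
\end{align*}
where the middle inequality follows from the spectral theorem.
\end{proof}

The inequality in the next corollary is the one on which Shimorin \cite{Sh01} based his proof of the wandering subspace theorem for the Bergman shift.

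\begin{corollary}
If $S\in\B(\hh)$ satisfies
\begin{align*}
\|Sx+y\|^2\Le2\big(\|x\|^2+\|Sy\|^2\big),\quad x,y\in\hh,
\end{align*}
then $S$ is $3$-similar to a subnormal contraction.
\end{corollary}

\begin{proof}
We recall Shimorin's argument that $T=S'$ is concave. Taking $x=0$ shows that $S$ is left-invertible. The hypothesis then says that the row operator $\big[S\;\;(S^*S)^{-1/2}\big]$ has norm at most $\sqrt2$. By \eqref{cd1}, this means that $SS^*+T^*T\Le2I$. Multiplying by $T^*$ on the left and by $T$ on the right, we get $I+T^{*2}T^2\Le2T^*T$. Since $S=T'$, Theorem~\ref{main} applies.
\end{proof}

\begin{remark}\label{const}
Let $T$ be a $2$-isometry for which $T'$ is not subnormal (see \cite[Examples~6.6 and~7.10]{ACJS}). Suppose that $T'$ were $c$-similar to a subnormal operator for every $c>1$. Polar decomposition would give positive invertible operators $Z_n\in\B(\hh)$ such that $\|Z_n-I\|\to0$ and each $Z_nT'Z_n^{-1}$ is subnormal. This is impossible, because the subnormal operators form a norm closed set (see \cite{Co}). Hence the infimum of the constants that can replace $3$ in Theorem~\ref{main}(i) is greater than $1$, even for $2$-isometries. We do not know its value.
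\hfill$\diamondsuit$
\end{remark}

We end the section by describing all Cauchy duals of concave operators up to similarity.

\begin{theorem}\label{class}
For $S\in\B(\hh)$, the following conditions are equivalent{\em :}
\begin{enumerate}
\item[(i)] $S$ is similar to the Cauchy dual of a completely hyperexpansive operator,
\item[(ii)] $S$ is similar to the Cauchy dual of a concave operator,
\item[(iii)] $S$ is similar to $V\oplus S_U$, where $V$ is unitary and $U$ is a superharmonic weight.
\end{enumerate}
Moreover, $S$ is similar to the Cauchy dual of a $2$-isometry if and only if {\em (iii)} holds with a harmonic weight $U$.
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) is part of Theorem~\ref{main}.

(iii)$\Rightarrow$(i) Put $T=M_U$. In view of Proposition~\ref{che}, it suffices to show that $T'$ is similar to $S_U$. By the same proposition, the results of Section~\ref{S4} apply to $T$, with $p[T]=p$ for $p\in\ee[z]$. Fix $a\in\D$ and $e\in\ee$, and put $u=\inp{Ue}e$. The vector $f=(I-\bar aT)^{-1}e$ is the function $(1-\bar az)^{-1}e$. Therefore
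\begin{align*}
\inp{U_T(a)e}e&=(1-|a|^2)\big(\|zf\|_{\dd_U}^2-\|f\|_{\dd_U}^2\big)\\
&=\int_\D\frac{(1-|a|^2)^2}{|1-\bar az|^4}\,u(z)\,dA(z)
=\int_\D u\Big(\frac{a-z}{1-\bar az}\Big)dA(z)\Le u(a),
\end{align*}
because the last integrand is superharmonic. Thus $U_T\Le U$. Inversion reverses the order of positive invertible operators, so $\varOmega_U\Le\varOmega_{U_T}$. Together with \eqref{est2}, this gives
\begin{align*}
\|q\|_{\pp_U}\Le\|q\|_{\pp_{U_T}}\Le3\|q[T']\|_{\dd_U},\quad q\in\ee[z].
\end{align*}
On the other hand, \eqref{biorth} and \eqref{pair} show that $|\inp p{q[T']}_{\dd_U}|\Le\|p\|_{\dd_U}\|q\|_{\pp_U}$ for all $p\in\ee[z]$, whence $\|q[T']\|_{\dd_U}\Le\|q\|_{\pp_U}$. As in the proof of Theorem~\ref{main}, the map $q[T']\mapsto q$ extends to a similarity between $T'$ and $S_U$.

The last assertion follows from the same arguments, since $U_{T_0}$ is harmonic when $T_0$ is an analytic $2$-isometry (Lemma~\ref{super}) and $M_U$ is a $2$-isometry when $U$ is harmonic (Proposition~\ref{che}).
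\end{proof}

\section{\label{S6}The Cauchy dual subnormality problem for Dirichlet-type spaces}

When $\dim\ker T^*=1$, the operator $S_U$ is multiplication by $z$ on a space $P^2(\nu)$, the closure of $\C[z]$ in $L^2(\nu)$. In this section we compute $\nu$ for the shifts on Dirichlet-type spaces (see Theorem~\ref{dir}).

Let $\mu$ be a finite positive Borel measure on $\overline\D$. The Dirichlet-type space $\dd(\mu)$ is a Hilbert space of holomorphic functions, contractively contained in $H^2$, in which the polynomials are dense and
\begin{align*}
\|p\|_\mu^2=\|p\|_{H^2}^2+\int_{\overline\D}\Big\|\frac{p-p(\lambda)}{z-\lambda}\Big\|_{H^2}^2d\mu(\lambda),\quad p\in\C[z].
\end{align*}
The operator $T_\mu$ of multiplication by $z$ on $\dd(\mu)$ is bounded and analytic (see \cite{R91,RS} and \cite[Chapter~IV]{Al}). The measures $\mu$ carried by $\T$ give all cyclic analytic $2$-isometries, up to unitary equivalence \cite[Theorem~5.1]{R91}. The formula for the norm shows that $\ker T_\mu^*$ consists of the constants and that
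\begin{align*}
\|zp\|_\mu^2-\|p\|_\mu^2=\int_{\overline\D}|p|^2\,d\mu,\quad p\in\C[z].
\end{align*}
Hence $T_\mu$ is concave, and its weight \eqref{UT} is the scalar function
\begin{align*}
U(z)=\int_{\overline\D}\frac{1-|z|^2}{|1-\bar z\lambda|^2}\,d\mu(\lambda),\quad z\in\D .
\end{align*}
This is the function denoted by $V_\mu$ in \cite{Luo}. With the convention $1/\infty=0$, put
\begin{align*}
\rho&=\frac{2\,|U+zg\,\partial U|^2}{|z|^2(g+U)^3}-\frac{g^2\,\lap U}{(g+U)^2}\quad\text{on }\D\setminus\{0\},\\
\beta(\zeta)&=\Big(1+\int_{\overline\D}\frac{d\mu(\lambda)}{|\zeta-\lambda|^2}\Big)^{-1},\quad\zeta\in\T .
\end{align*}
If $\mu$ is carried by $\T$, then $U$ is its Poisson integral and the second term of $\rho$ vanishes.

\begin{theorem}\label{dir}
The formula $d\nu=\rho\,dA|_\D+\beta\,d\sigma$ defines a probability measure on $\overline\D$, and the following assertions hold{\em :}
\begin{enumerate}
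\item[(i)] $T_\mu'$ is $3$-similar to multiplication by $z$ on $P^2(\nu)$,
\item[(ii)] the Cauchy transform
\begin{align*}
(\mathcal Ch)(w)=\int_{\overline\D}\frac{h(z)}{1-w\bar z}\,d\nu(z),\quad w\in\D,
\end{align*}
maps $P^2(\nu)$ onto $\dd(\mu)$, and $\|h\|_{L^2(\nu)}\Le\|\mathcal Ch\|_\mu\Le3\|h\|_{L^2(\nu)}$ for all $h\in P^2(\nu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\nu_1$ be the measure of Lemma~\ref{riesz} for $\ee=\C$ and $e=1$. By \eqref{nu}, it is a probability measure and $\|q\|_{L^2(\nu_1)}=\|q\|_{\pp_U}$ for $q\in\C[z]$. We claim that $\nu_1=\nu$. Write $W=g+U$ and $\omega=g^2/W$. On $\D\setminus\{0\}$, we have $\partial g=-1/z$ and $\lap g=0$, so
\begin{align*}
\lap\omega=\frac{2\,|W\partial g-g\,\partial W|^2}{W^3}-\frac{g^2\,\lap W}{W^2}=\rho .
\end{align*}
Since $\nu_1(\{0\})=0$, it follows from \eqref{nu} that $\nu_1$ and $\nu$ agree on $\D$.

If $|w|\Le1$ and $0<r<1$, then $|1-rw|\Ge r|1-w|$. This and Fatou's lemma show that
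\begin{align*}
\lim_{r\to1}\frac{U(r\zeta)}{1-r^2}=\int_{\overline\D}\frac{d\mu(\lambda)}{|\zeta-\lambda|^2},\quad\zeta\in\T .
\end{align*}
Thus the function $\omega/g=(1+U/g)^{-1}$, which takes values in $[0,1]$, has the radial limit $\beta(\zeta)$ at every $\zeta\in\T$. Fix $k\in\zp$. For $n\Ge1$, the formula \eqref{nu} gives
\begin{align*}
\int_{\overline\D}|z|^{2n}z^k\,d\nu_1=\int_0^1n(n+k)\,t^{n-1+k/2}\log\frac1t\,\bigg(\int_\T\zeta^k\,\frac\omega g(\sqrt t\,\zeta)\,d\sigma(\zeta)\bigg)dt .
\end{align*}
As $n\to\infty$, the measures $n(n+k)t^{n-1+k/2}\log(1/t)\,dt$ concentrate at $t=1$, and their masses $n(n+k)/(n+k/2)^2$ tend to $1$. In the limit we get $\int_\T\zeta^k\,d\nu_1=\int_\T\zeta^k\beta\,d\sigma$. Both measures are real, so they agree on $\T$. This proves the claim.

By \eqref{est2}, the map $q(T_\mu')1\mapsto q$ extends to an invertible operator $Z\colon\dd(\mu)\to P^2(\nu)$ with $\|Z\|\Le3$ and $\|Z^{-1}\|\Le1$, which intertwines $T_\mu'$ with multiplication by $z$. This gives (i). By \eqref{biorth}, $K_w=(I-\bar wT_\mu')^{-1}1$ is the reproducing kernel of $\dd(\mu)$ at $w\in\D$, and $ZK_w=(1-\bar wz)^{-1}$. Therefore
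\begin{align*}
(Z^*h)(w)=\inp h{ZK_w}_{L^2(\nu)}=(\mathcal Ch)(w),\quad h\in P^2(\nu),\ w\in\D .
\end{align*}
Hence $\mathcal C=Z^*$, and (ii) follows.
\end{proof}

\section{\label{S7}The Cauchy dual subnormality problem for $3$-isometries}

The Cauchy dual of any norm-increasing operator is a contraction, so one may ask whether Theorem~\ref{main}(i) extends to norm-increasing $m$-isometries. In \cite[Example~3.10]{ACJS} it is shown that the Cauchy dual of a $3$-isometric unilateral weighted shift need not be subnormal. That example does not decide our question: the sequence $\{(n^2+1)^{-1}\}_{n=0}^\infty$ occurring there is comparable to the Hausdorff moment sequence $\{(n+1)^{-2}\}_{n=0}^\infty$, and so the Cauchy dual is similar to a subnormal weighted shift.

The example below shows that the answer is negative for $m=3$, and hence for all $m\Ge3$. It is a weighted shift on a directed tree in the sense of \cite{JJS}. The weights on the edges leaving the branching vertices were used, for another purpose, by Chavan and Trivedi \cite{CT}.

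\begin{example}\label{three}
We construct an analytic norm-increasing $3$-isometry $T$ such that $T'$ is not similar to any hyponormal operator.

Consider the directed tree with vertex set $\zp^2$ and edges
\begin{align*}
(k+1,0)\to(k,0),\qquad(k,j)\to(k,j+1),\qquad k,j\in\zp .
\end{align*}
Let $\childn nu$ be the set of vertices reached from $u$ in exactly $n$ steps. For fixed $n$, these sets are pairwise disjoint. Define $b\colon\zp^2\to[1,\infty)$ by
\begin{align*}
b(k,0)=k+1\quad(k\Ge0),\qquad b(k,j)=j\quad(k,j\Ge1),\qquad b(0,j)=1+\binom j2\quad(j\Ge1).
\end{align*}
Let $\{e_u\}$ be the standard basis of $\ell^2(\zp^2)$ and put
\begin{align*}
Te_u=\sum_{v\in\childn1u}\sqrt{\frac{b(v)}{b(u)}}\;e_v,\qquad
b_n(u)=\sum_{v\in\childn nu}b(v).
\end{align*}
For fixed $n$, the vectors $T^ne_u$ are mutually orthogonal and $\|T^ne_u\|^2=b_n(u)/b(u)$. If $j\Ge1$, then $b_n(k,j)=b(k,j+n)$. The set $\childn n{k,0}$ consists of the vertices $(i,j)$ with $i\Le k$ and $j-i=n-k$, so
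\begin{align*}
b_n(k,0)=
\begin{cases}
(k-n+1)+\sum_{j=1}^nj&\text{if }n\Le k,\\[.5ex]
1+\binom{n-k}2+\sum_{j=n-k+1}^nj&\text{if }n>k.
\end{cases}
\end{align*}
In both cases $b_n(k,0)=k+1+\binom n2$. It follows that $\|Te_{(k,0)}\|=1$ and that $1\Le\|Te_u\|^2\Le2$ for all $u$. Thus $T$ extends to a bounded norm-increasing operator. Each $T^{*n}T^n$ is diagonal, and each diagonal entry is a polynomial in $n$ of degree at most $2$. Hence $T$ is a $3$-isometry.

If $f$ lies in the range of every power of $T$, then $f/\sqrt b$ is constant on each set $\childn nu$. It is therefore constant on each of the infinite sets $\{(i,j)\colon j-i=d\}$, where $d$ is an integer. Since $b\Ge1$ and $f$ is square summable, $f=0$. So $T$ is analytic.

We have $T'e_u=\|Te_u\|^{-2}Te_u$ for all $u$. In particular, $T'e_{(k,0)}=Te_{(k,0)}$, and $T'e_{(i,j)}=\sqrt{j/(j+1)}\,e_{(i,j+1)}$ for $i,j\Ge1$. Consequently,
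\begin{align*}
\|T'^ne_{(k,0)}\|^2=\frac1{k+1}\Big(k-n+1+\sum_{j=1}^n\frac1j\Big),\quad0\Le n\Le k .
\end{align*}
For the unit vectors $x_n=e_{(2n,0)}$, this gives
\begin{align}\label{gap}
\inf_{n\Ge1}\|T'^nx_n\|^2\Ge\frac12\qquad\text{and}\qquad\lim_{n\to\infty}\|T'^{2n}x_n\|=0 .
\end{align}

Suppose that $ZT'=HZ$, where $Z$ is invertible and $H$ is hyponormal. Then $H$ is injective and
\begin{align*}
\|Hy\|^2\Le\|H^*Hy\|\|y\|\Le\|H^2y\|\|y\|
\end{align*}
for every vector $y$. Hence $\{\|H^ny\|\}_{n=0}^\infty$ is logarithmically convex for $y\neq0$, and in particular $\|H^ny\|^2\Le\|y\|\|H^{2n}y\|$. Taking $y=Zx_n$, we obtain
\begin{align*}
\|T'^nx_n\|^2\Le\|Z\|^2\|Z^{-1}\|^2\,\|T'^{2n}x_n\|,\quad n\Ge1,
\end{align*}
which contradicts \eqref{gap}.
\hfill$\diamondsuit$
\end{example}

\end{document}
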